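\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Long's theorem on forbidden intersections\\ between layers of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long proved that if one value of $|A\setminus B|$, not too close to $n/2$, is forbidden between each of some prescribed pairs of layers of the $n$-cube, then a union of layers is extremal up to an error $O(2^n/n^{2/3})$. We give a short, self-contained proof. It consists of a rank argument, a greedy deletion and an average over one random permutation, and it does not use the Frankl--R\"odl theorem. It covers Long's full range of parameters and improves the error to $O(2^n/n)$.
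\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $\{0,\dots,n\}$, with an integer $x_{ij}\ge0$ attached to each edge $ij$, $i<j$. For $\A\subseteq\mathcal P[n]$, write $\A^{(i)}=\{A\in\A:|A|=i\}$. The family $\A$ is \emph{$(G,\mathbf x)$-Sperner} if $|A\setminus B|\ne x_{ij}$ for every such edge and all $A\in\A^{(i)}$, $B\in\A^{(j)}$. The union of the layers indexed by an independent set of $G$ has this property, so there is always a $(G,\mathbf x)$-Sperner family of size
\[
w(G)=\max\Big\{\sum_{i\in I}\binom ni : I\text{ is independent in }G\Big\}.
\]
Answering a question of Kalai, and extending work of Leader and Long \cite{LL} on tilted Sperner families, Long showed that this is asymptotically optimal. Throughout, $\log$ is the natural logarithm and
\[
L=\sqrt{n\log n}.
\]

\begin{thm}[Long {\cite[Theorem 1.2]{Long}}]\label{thm:long}
There is an absolute constant $C$ such that, if $0\le x_{ij}\le n/2-9L$ for all edges $ij$, then every $(G,\mathbf x)$-Sperner family satisfies
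\[
|\A|\le w(G)+C\,2^n/n^{2/3}=(1+o(1))\,w(G).
\]
\end{thm}

The last equality holds because $w(G)\ge\binom n{\lfloor n/2\rfloor}$, which has order $2^n/\sqrt n$.

Long's proof is the only one I know of. It uses two rounds of random selection to build a chain with three local density properties. It then treats four ranges of $x_{ij}$ separately, three of them by the two-family forbidden intersection theorem of Frankl and R\"odl \cite{FR}. Long obtains $C=2^{200}$, and remarks without proof that a more involved argument gives an error $O(2^n\log n/n)$.

\paragraph{What is new.}
We give a much shorter proof of the following stronger statement. The only result we quote is Chernoff's bound for the binomial distribution.

\begin{thm}\label{thm:main}
Let $n\ge2^{100}$, let $G$ be a simple graph on $\{0,\dots,n\}$, and let $\A\subseteq\mathcal P[n]$ satisfy
\[
|\A|>w(G)+43\cdot 2^n/n .
\]
Then there are an edge $ij$ of $G$ with $i<j$ and a set $B\in\A^{(j)}$ such that, as $A$ ranges over $\A^{(i)}$, the number $|A\setminus B|$ takes every integer value in $[0,n/2-9L]$.
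\end{thm}

Theorem~\ref{thm:long} follows at once, with the smaller error $2^{100}\cdot2^n/n$: for $n<2^{100}$ this bound is trivial.

\paragraph{Method and credit.}
The \emph{distance} between two sets $A,B$ of equal size is $|A\setminus B|$. We show that any subfamily of a suitable product of layers can be trimmed slightly so that each remaining member sees \emph{all} distances up to $n/2-9L$ within that subfamily. Averaging then finds a common member of the trimmed families that come from two layers adjacent in $G$, and this finishes the proof. No intersection theorem for pairs of families is needed.

Several ingredients are known. Lemma~\ref{lem:block} is the rank argument of Frankl and Wilson \cite{FW}. Splitting a distance into primes handled in separate blocks is an idea of Keevash and Long \cite{KL}. Kupavskii, Sagdeev and Zakharov \cite[Lemmas 1 and 2]{KSZ} observed that the losses from different blocks simply add. Both of these papers reprove a form of the Frankl--R\"odl theorem for one distance of order $n$, using deep results on sums of almost equal primes. We use binary expansions instead, so that one product serves all distances at once. The final averaging, in the style of Lubell \cite{Lub}, is adapted from the first random selection in \cite{Long}, where a trimming step for distance $1$ also appears.

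\section{One block}

The lemma below finds distance $q$ using a ground set with at most $2(q+s)$ elements. We think of $s$ as the slack.

\begin{lem}\label{lem:block}
Let $q\ge2$ be a power of a prime $p$, let $s\ge1$ be an integer, and put
\[
u=\min(q,s),\qquad r=q+u-1,\qquad N=r+q+s-1 .
\]
Let $\F$ be a family of $r$-subsets of $[N]$, with density $\delta=|\F|/\binom Nr$.
\begin{enumerate}
\item[(a)] If no two members of $\F$ are at distance $q$, then $\delta\le\big(1+\frac s{2q}\big)^{-u}$.
\item[(b)] If no two members of $\F$ are at distance $1$, then $\delta\le1/q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f(d)=\binom{d+q-1}{q-1}$, a polynomial of degree $q-1$. We have $f(0)=1$ and
\[
\sum_{d\ge0}f(d)z^d=(1-z)^{-q}\equiv(1-z^q)^{-1}\pmod p,
\]
so $p\mid f(d)$ whenever $d\ge0$ and $q\nmid d$. Since $r<2q$, no distance between distinct members of $\F$ is divisible by $q$. Hence the matrix $\big(f(|A\setminus B|)\big)_{A,B\in\F}$ is the identity modulo $p$, and so has rank $|\F|$ over $\mathbb Q$.

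Each row is a polynomial of degree at most $q-1$ in the indicator vector of $B$. It is therefore a rational linear combination of the functions $e_S(B)=\mathbf 1[S\subseteq B]$ with $|S|\le q-1$. Those with $|S|=q-1$ suffice, because $(r-|S|)\,e_S=\sum_{v\notin S}e_{S\cup\{v\}}$ on $r$-sets. Thus $|\F|\le\binom N{q-1}$, and
\[
\delta\le\binom N{q-1}\Big/\binom Nr=\prod_{j=q}^{r}\frac j{j+s}\le\Big(1+\frac s{2q}\Big)^{-u}.
\]

(b) Each $(r-1)$-set lies in at most one member of $\F$. So $r|\F|\le\binom N{r-1}$, that is, $\delta\le1/(N-r+1)\le1/q$.
\end{proof}

\section{All distances at once}

From now on $n\ge2^{100}$. In particular $5\sqrt n\le L\le n/200$ and $2\log_2n\le n^{1/10}$.

\begin{lem}\label{lem:trim}
There are integers $0\le k\le t$, with $k$ and $t-k$ both at most $n/2-L$, and a nonempty family $\Omega$ of $k$-subsets of $[t]$ with the following property. Every $\B\subseteq\Omega$ has a subfamily $\B^*$ such that
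\begin{enumerate}
\item[(i)] $|\B\setminus\B^*|\le42\,|\Omega|/n$;
\item[(ii)] for every $D\in\B^*$ and every integer $x\in[0,n/2-9L]$, some $D'\in\B^*$ is at distance $x$ from $D$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The step lengths.}
Let $X$ be the least even integer with $X\ge n/2-9L$. Let $Q$ be the largest power of $2$ with $2+4+\dots+Q\le X$, and write
\[
X=(2+4+\dots+Q)+Y .
\]
Then $Y$ is even and $0\le Y<2Q$. Also $X/4<Q\le X/2+1$, so $n/9\le Q\le n/4$. Let $q_1,\dots,q_m$ be the list consisting of
\[
Q,\ Q/2,\ \dots,\ 4,\ 2,\qquad\text{the powers of $2$ in the binary expansion of $Y$},\qquad\text{and }3.
\]
For each even $x\in[0,X]$, one of $x$ and $x-Y$ lies in $[0,2Q-2]$, so $x$ is the sum of a sublist of the powers of $2$. Using the $3$ for odd $x$, we see that
\begin{equation}\label{eq:sums}
\text{every integer $x\in[0,X]$ other than $1$ is the sum of a sublist of $q_1,\dots,q_m$.}
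\end{equation}
Each power of $2$ in the list is at most $Q$ and occurs at most twice. Hence
\[
m\le 2\log_2 n\le n^{1/10},\qquad \sum_a q_a=X+3,\qquad
\sum_a\sqrt{q_a}\le\sqrt3+\frac{2\sqrt Q}{1-2^{-1/2}}\le\frac72\sqrt n .
\]

\emph{The blocks.}
Put $s_a=\lceil\sqrt n\,\rceil$ if $q_a=2$, and $s_a=\lceil2\sqrt{q_a\log n}+n^{2/5}\rceil$ otherwise. Then $\sum_as_a\le2\sqrt n+7L+m(n^{2/5}+1)\le7L+4\sqrt n$, and so
\begin{equation}\label{eq:room}
\sum_a(q_a+s_a)\le(n/2-9L+5)+7L+4\sqrt n\le n/2-L .
\end{equation}
Define $u_a,r_a,N_a$ from $q_a,s_a$ as in Lemma~\ref{lem:block}, and let $k=\sum_ar_a$ and $t=\sum_aN_a$. Both $r_a$ and $N_a-r_a$ are less than $q_a+s_a$, so \eqref{eq:room} gives the required bounds on $k$ and $t-k$. Partition $[t]$ into blocks $T_1,\dots,T_m$ with $|T_a|=N_a$, and let
\[
\Omega=\{D\subseteq[t]:|D\cap T_a|=r_a\text{ for all }a\}.
\]
The bound $\eps_a=(1+\frac{s_a}{2q_a})^{-u_a}$ of Lemma~\ref{lem:block}(a) satisfies
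\[
\eps_a\le
\begin{cases}
(s_a/4)^{-2}\le16/n&\text{if }q_a=2,\\[2pt]
(1+s_a/6)^{-3}\le216\,n^{-6/5}&\text{if }3\le q_a\le s_a,\\[2pt]
\exp\big(-s_a^2/(3q_a)\big)\le n^{-4/3}&\text{if }q_a>s_a.
\end{cases}
\]
The second line uses Bernoulli's inequality with exponent $q_a/3$, and the third uses $\log(1+y)\ge2y/3$ for $0\le y\le1/2$. Setting $\eps_0=1/Q$, we get
\begin{equation}\label{eq:loss}
\sum_{a=0}^m\eps_a\le\frac9n+\frac{32}n+216\,m\,n^{-6/5}\le\frac{42}n .
\end{equation}

\emph{The deletion.}
For $1\le a\le m$, call two members of $\Omega$ \emph{$a$-neighbours} if they agree outside $T_a$ and are at distance $q_a$. Call them \emph{$0$-neighbours} if they agree outside $T_1$ and are at distance $1$. For each $0\le a\le m$, a subfamily of $\Omega$ with no pair of $a$-neighbours has size at most $\eps_a|\Omega|$. To see this, fix the part outside the relevant block and apply Lemma~\ref{lem:block}; for $a=0$, use part (b) and $q_1=Q$.

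Now start from $\B$. As long as some member has no $a$-neighbour in the current family for some $a$, delete that member and label it with one such $a$. Let $\B^*$ be what remains. Two sets labelled $a$ cannot be $a$-neighbours, since the later one was still present when the earlier one was deleted. So at most $\eps_a|\Omega|$ sets are labelled $a$, and \eqref{eq:loss} gives (i).

Every member of $\B^*$ has an $a$-neighbour in $\B^*$ for every $a$. Taking $a=0$ gives (ii) for $x=1$. For any other $x$, use \eqref{eq:sums} to write $x=\sum_{a\in J}q_a$ with $J\subseteq[m]$. Starting at $D$, move to an $a$-neighbour in $\B^*$ once for each $a\in J$. The moves take place in disjoint blocks, so we end at distance exactly $x$ from $D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $k,t,\Omega$ from Lemma~\ref{lem:trim}, and let $W=\{k,k+1,\dots,n-t+k\}$. This interval contains every integer within $L$ of $n/2$. By Chernoff's bound \cite[Appendix A]{AS}, at most $2e^{-2L^2/n}\,2^n\le2^n/n$ subsets of $[n]$ have size outside $W$.

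For $i\in W$, let $R_i=\{t+1,\dots,t+i-k\}$. These are nested subsets of $[n]\setminus[t]$, with $R_k=\emptyset$. Choose a uniformly random permutation $\sigma$ of $[n]$, and put
\[
\B_i=\{D\in\Omega:\sigma(D\cup R_i)\in\A\}.
\]
Each $\sigma(D\cup R_i)$ is a uniformly random $i$-set, so $\binom ni|\B_i|/|\Omega|$ has expectation $|\A^{(i)}|$. We may therefore fix $\sigma$ such that
\[
\sum_{i\in W}\binom ni\frac{|\B_i|}{|\Omega|}\ge|\A|-\frac{2^n}n .
\]
Trim each $\B_i$ to $\B_i^*$ by Lemma~\ref{lem:trim}, and for $D\in\Omega$ let $I(D)=\{i\in W:D\in\B_i^*\}$. By (i),
\[
\frac1{|\Omega|}\sum_{D\in\Omega}\ \sum_{i\in I(D)}\binom ni
=\sum_{i\in W}\binom ni\frac{|\B_i^*|}{|\Omega|}
\ge|\A|-\frac{43\cdot2^n}n>w(G).
\]
So for some $D$ the set $I(D)$ is not independent in $G$. It contains the ends $i<j$ of an edge. Put $B=\sigma(D\cup R_j)\in\A^{(j)}$. Given an integer $x\in[0,n/2-9L]$, use (ii) to choose $D'\in\B_i^*$ with $|D'\setminus D|=x$, and put $A=\sigma(D'\cup R_i)\in\A^{(i)}$. Since $R_i\subseteq R_j$ and $D'\cap R_j=\emptyset$, we have $|A\setminus B|=|D'\setminus D|=x$. \qed

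\end{document}
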